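# Exponential mixing of convex cocompact frame flows by an energy estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Winter and Sarkar–Winter that the frame flow of a Zariski dense convex cocompact hyperbolic manifold is exponentially mixing for the Bowen–Margulis–Sullivan measure. We show that the resolvent of the flow, followed by a small amount of averaging along stable horospheres, is a strict contraction. The proof uses no symbolic coding, no Dolgopyat operators and no earlier mixing theorem.

## 1. Introduction

Let $G=\mathrm{SO}(d+1,1)^\circ$ with $d\ge1$, and let $\Gamma<G$ be discrete, Zariski dense and convex cocompact. Let $x\mapsto xa_t$ be the frame flow on $\Gamma\backslash G$, and let $m$ be the Bowen–Margulis–Sullivan (BMS) probability measure.

**Theorem.** *There are $C,\eta>0$ such that, for all $\phi\in C^3(\Gamma\backslash G)$ and $\psi\in C^5(\Gamma\backslash G)$ of finite norm and all $t\ge0$,*
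$$\Big|\int\phi(xa_t)\psi(x)\,dm(x)-m(\phi)m(\psi)\Big|\le Ce^{-\eta t}\|\phi\|_{C^3}\|\psi\|_{C^5}.$$

This is the main theorem of [W2] (Theorem 1.1 there), with an explicit number of derivatives. The version for $\alpha$-Hölder functions follows. Mollifying at scale $r$ gives an error $O(r^\alpha+r^{-8}e^{-\eta t})$, and hence the rate $\alpha\eta/(8+\alpha)$. The applications in [W2] to matrix coefficients and holonomies are deduced there from the theorem, and we do not repeat those deductions.

**Previous work.** Mixing without a rate is proved in [W1]. Exponential mixing was obtained for large critical exponent by Mohammadi–Oh [MO], using representation theory. For the geodesic flow it is due to Stoyanov [St], following Dolgopyat [D1] and Naud [N].

The full theorem is due to Winter [W2] and Sarkar–Winter [SW]. Their proof codes the flow by a Markov section and introduces transfer operators twisted by holonomy. It bounds these by a family of Dolgopyat operators acting on a cone of functions, and treats low frequencies by Ruelle–Perron–Frobenius theory. The extensions to rank one spaces [CS], to manifolds with cusps [LPS] and to congruence covers [Sa] follow the same scheme. Khalil [K] gave a proof without coding for the geodesic flow, using anisotropic Banach spaces and inverse theorems from additive combinatorics.

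**What is new.** The contribution is the proof, which uses none of that machinery. Its only inputs are the Patterson–Sullivan measure, the formula for $m$ in terms of it, and the eigenspace decomposition of the Laplacian on $\mathrm{SO}(d)$.

Let $X$ generate the flow. Fix a frequency $b$ along the flow and a frequency in the frame variable, of total size $\lambda$. We study the linear operator
$$P=(1-\varepsilon\Delta)(1+ib+X)^{-1},$$
where $\Delta$ is a bounded graph Laplacian along stable horospheres at scale $1/(1+\lambda)$.

- Inserting $1-\varepsilon\Delta$ into a correlation costs only $O(e^{-t})$, because $\phi(xa_t)$ is almost constant along stable horospheres.
- A function of frequency $\lambda$ cannot be almost constant along all four sides of small stable–unstable quadrilaterals. So $P$ gains an amount of order $\varepsilon$ in the squared $L^2$ norm, unless the function oscillates in the unstable direction.
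- The resolvent halves unstable oscillation. The averaging adds back only $O(\varepsilon^2)$ to its square.

Thus $P$ is a contraction for small $\varepsilon$, uniformly in the frequency, and a geometric series finishes the proof.

**Borrowed ideas.** Obtaining $L^2$ contraction from non-integrability at scale $1/\lambda$ is Dolgopyat's idea [D1, D2]. Dyatlov–Jin [DJ] relate it to uncertainty principles. Holonomy around quadrilaterals goes back to Brin and Pesin. Lemma 1 is an integral form of the non-concentration property of [W2], and we prove it by the same rescaling idea. Resolvents and stable averages are used without coding by Liverani [L] and in [K]. The use of the Laplace transform goes back to Pollicott [Po]. Our seminorm is of Korevaar–Schoen type [KS].

Throughout, $A\lesssim B$ and $A=O(B)$ mean $|A|\le CB$. The constants $C,c>0$ depend only on $\Gamma$, and **never on the frequency**. We write $B_r=\{u\in\mathbb R^d:|u|<r\}$.

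## 2. Measures on horospheres

View $G$ as the group of orientation preserving Möbius maps of $\mathbb R^d\cup\{\infty\}$. Put
$$\iota(\xi)=\xi/|\xi|^2,\qquad n_u(\xi)=\xi+u,\qquad \bar n_v=\iota n_v\iota,\qquad a_t(\xi)=e^{-t}\xi .$$
Let $M=\mathrm{SO}(d)$. The subgroup of $G$ fixing both $0$ and $\infty$ is the linear group $L=\{a_tq:t\in\mathbb R,\ q\in M\}$. Its Haar measure is $d\ell=dt\,dq$, with $dq$ a probability measure. The map $\bar n_v$ fixes $0$ and has derivative $I$ there. We have
$$n_ua_t=a_tn_{e^tu},\qquad \bar n_va_t=a_t\bar n_{e^{-t}v},\qquad qn_u=n_{qu}q,\qquad q\bar n_v=\bar n_{qv}q. \tag{1}$$

Let $\Lambda$ be the limit set. Convex cocompactness means that the $L$-invariant set
$$\Omega=\{\Gamma x: x(0),x(\infty)\in\Lambda\}$$
is compact. By Zariski density, $\Gamma$ acts irreducibly on $\mathbb R^{d+1,1}$. Points of the sphere are null lines in this space. Hence $\Gamma$ fixes no point of the sphere, and $\Lambda$ lies in no proper round subsphere.

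Let $\delta$ be the critical exponent and $\sigma$ the Patterson–Sullivan measure [Pa, Su1]. It is finite and non-atomic, has support $\Lambda$, and satisfies $d\sigma(\gamma\xi)=|\gamma'(\xi)|^\delta d\sigma(\xi)$ for $\gamma\in\Gamma$, in the spherical metric.

For a Möbius map $x$, let $J_x(u)$ be its stretch factor at $u\in\mathbb R^d$ from the Euclidean to the spherical metric. Define measures on $\mathbb R^d$ by
$$d\mu_x(u)=J_x(u)^{-\delta}\,d\sigma(x(u)),\qquad \nu_x=\mu_{x\iota}.$$
By the chain rule they depend only on $\Gamma x$, and for every Möbius map $g$,
$$d\mu_x(g(u))=|g'(u)|^\delta\,d\mu_{xg}(u), \tag{2}$$
where $|g'|$ is the Euclidean stretch factor. In particular, the image of $\mu_x$ under $u\mapsto xn_u$ depends only on the unstable leaf $\{xn_u\}$. Likewise $\nu_x$ defines a measure on the stable leaf $\{x\bar n_v\}$. For $x\in\Omega$, both leaf measures are carried by $\Omega$.

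The BMS measure is given on $G$ by the usual formula
$$dm(y)=\big(J_y(0)J_{y\iota}(0)\big)^{-\delta}\,d\sigma(y(0))\,d\sigma(y(\infty))\,d\ell ,$$
where $d\ell$ is Haar measure on the coset $yL$. It is left $\Gamma$-invariant and right $L$-invariant. We scale $\sigma$ so that $m(\Omega)=1$. This is the $M$-invariant lift of the measure of maximal entropy [Su2, OP].

Fix $x\in G$. The coordinates $y=xn_u\bar n_v\ell$ parametrize the open set $\{y:y(0)\neq x(\infty)\}$, which has full measure. In them $J_y(0)J_{y\iota}(0)=J_x(u)J_{xn_u\iota}(v)$, so
$$dm(y)=d\ell\;d\nu_{xn_u}(v)\;d\mu_x(u). \tag{3}$$
For fixed $u$ and $\ell$, the variable $v$ runs over a stable leaf, and by (2) it carries a constant multiple of the leaf measure. So $m$ is an integral of stable leaf measures. Interchanging $0$ and $\infty$, it is also an integral of unstable ones. The product of a leaf measure with itself is symmetric. Therefore, on $G$ and hence on $\Gamma\backslash G$,
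$$\begin{aligned}&d\mu_x(u)\,dm(x)\ \text{ is invariant under }\ (x,u)\mapsto(xn_u,-u),\\ &d\nu_x(v)\,dm(x)\ \text{ is invariant under }\ (x,v)\mapsto(x\bar n_v,-v).\end{aligned} \tag{4}$$

**Lemma 1.** *For $x\in\Omega$, $r>0$ and any real-linear map $S$ from $\mathbb R^d$ to a Hilbert space,*
$$\mu_x(B_r)\lesssim r^\delta,\qquad \int_{B_r}|Su|^2\,d\mu_x(u)\ge c\,r^{\delta+2}\sum_i|Se_i|^2 .$$
*The same holds for $\nu_x$.*

*Proof.* By (2) with $g=a_t$, we may assume $r=1$. Taking real orthonormal coordinates in the range of $S$, we may assume $Su=\langle u,p\rangle$ with $|p|=1$.

For $\varphi\in C_c(\mathbb R^d)$, the definition of $\mu_x$ shows that $\int\varphi\,d\mu_x$ is continuous in $x$. Compactness gives the first bound. It also reduces the second to showing that $\int(1-|u|)_+\langle u,p\rangle^2d\mu_x(u)>0$ for each $x\in\Omega$ and each unit vector $p$.

If this integral vanishes, then $\mu_x(B_1\setminus p^\perp)=0$, so $\mu_{xa_t}(B_{e^t}\setminus p^\perp)=0$. Let $y\in\Omega$ be a limit point of $xa_t$ as $t\to\infty$. By continuity, $\mu_y$ is carried by $p^\perp$. So $\Lambda$ lies in the proper subsphere $y(p^\perp\cup\{\infty\})$, a contradiction. For $\nu_x$, reverse time. ∎

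By (4) and Lemma 1, every Borel function $F\ge0$ on $\Omega$ satisfies
$$\int_\Omega\int_{B_r}F(xn_u)\,d\mu_x(u)\,dm+\int_\Omega\int_{B_r}F(x\bar n_v)\,d\nu_x(v)\,dm\lesssim r^\delta\int F\,dm. \tag{5}$$

For vector-valued functions on $\Omega$, write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(m)$. The inner product is linear in the first variable. Define
$$\omega_r^+(h)^2=r^{-\delta}\int_\Omega\int_{B_r}|h(xn_u)-h(x)|^2\,d\mu_x(u)\,dm(x),\qquad [h]=\sup_{r>0}\frac{\omega_r^+(h)}r .$$
Define $\omega_r^-$ in the same way, using $\bar n_v$ and $\nu_x$. By (5), (1) and (2),
$$\omega_r^\pm(h)\lesssim\|h\|,\qquad \omega_r^+\big(h(\cdot\,a_{-t})\big)=\omega^+_{re^{-t}}(h). \tag{6}$$

## 3. Fixing a frequency

Give the Lie algebra of $L$ the orthonormal basis consisting of $I$ and $E_{ij}=e_ie_j^T-e_je_i^T$ for $i<j$. The Laplacian of $M$ is the bi-invariant operator $\mathcal C=-\sum_{i<j}E_{ij}^2$. Its eigenvalues are nonnegative integers: on the representation of highest weight $(l_i)$ it equals $\sum_i l_i(l_i+d-2i)$. Thus
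$$L^2(M)=\bigoplus_{k\ge0}V_k,\qquad V_k=\ker(\mathcal C-k).$$
Each $V_k$ is finite-dimensional, and $V_0$ consists of the constants.

Fix an eigenvalue $k$ and a real number $b$, and put $\lambda=\sqrt{b^2+k}$. Let $\pi$ be the left regular representation of $M$ on $V_k$, extended to $L$ by $\pi(a_tq)=e^{ibt}\pi(q)$. It is unitary, and for $\xi\in V_k$,
$$|d\pi(I)\xi|^2+\sum_{i<j}|d\pi(E_{ij})\xi|^2=\lambda^2|\xi|^2,\qquad\text{so}\qquad \|d\pi(Z)\|_{\rm op}\le\lambda|Z|. \tag{7}$$

Let $\mathcal H_k$ be the space of bounded Borel functions $w:\Omega\to V_k$ such that
$$w(xq)=\pi(q)^{-1}w(x)\ \ (q\in M),\qquad \int w\,dm=0,\qquad [w]<\infty .$$
Put $\|w\|_*^2=\|w\|^2+[w]^2$. For $w\in\mathcal H_k$, define
$$h(x)=Rw(x)=\int_0^\infty e^{-(1+ib)t}\,w(xa_{-t})\,dt .$$
**From now on, $h$ always denotes $Rw$.**

The function $h$ is Lipschitz along each flow line, with derivative $Xh=w-(1+ib)h$. Writing $Y=X+ib$, we have $w=h+Yh$. Invariance of $m$ gives $2\operatorname{Re}\langle Yh,h\rangle=\int X|h|^2\,dm=0$. By (6) and Minkowski's inequality, $[h]\le\int_0^\infty e^{-2t}[w]\,dt$. Hence $h\in\mathcal H_k$ and
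$$\|w\|^2=\|h\|^2+\|Yh\|^2,\qquad [h]\le\tfrac12[w]. \tag{8}$$
Integrating the derivative of $e^{ibt}h(xa_t)$ gives
$$|h(x\ell)-\pi(\ell)^{-1}h(x)|\le\int_{-|\tau|}^{|\tau|}|Yh(xa_t)|\,dt\qquad(\ell\in a_\tau M). \tag{9}$$

## 4. Quadrilaterals

Let $u,v\in\mathbb R^d$ satisfy $|u||v|\le c_0$, where $c_0\le\frac12$ is a small constant. Put
$$D=1-2\langle u,v\rangle+|u|^2|v|^2\in[\tfrac14,\tfrac94],$$
$$u'=\bar n_{-v}(u)=\frac{u-|u|^2v}{D},\qquad v'=\bar n_{-u}(v)=\frac{v-|v|^2u}{D}.$$
Then $|u'|=D^{-1/2}|u|\le2|u|$ and $|v'|=D^{-1/2}|v|\le 2|v|$. Since $|\iota'(\xi)|=|\xi|^{-2}$, the maps $u\mapsto u'$ and $v\mapsto v'$ have stretch factor $1/D$. So (2) gives
$$d\mu_{x\bar n_v}(u')=D^{-\delta}d\mu_x(u),\qquad d\nu_{xn_u}(v')=D^{-\delta}d\nu_x(v). \tag{10}$$

Both $n_u\bar n_{v'}$ and $\bar n_vn_{u'}$ send $0$ to $u$ and $\infty$ to $\iota(v)$. Hence
$$n_u\bar n_{v'}=\bar n_vn_{u'}\,\ell\qquad\text{for some }\ell=\ell(u,v)\in L .$$
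Differentiating both sides at $0$ gives
$$\ell=\frac{\partial u'}{\partial u}=\frac{I-2vu^T}{D}+\frac{2(u-|u|^2v)(v-|v|^2u)^T}{D^2}.$$
For $c_0$ small enough, it follows that
$$\ell=\exp\big(\beta(u,v)+O(|u|^2|v|^2)\big),\qquad \beta(u,v)=2\big(\langle u,v\rangle I+uv^T-vu^T\big). \tag{11}$$
The bilinear map $\beta$ satisfies $\beta(e_i,e_i)=2I$ and $\beta(e_i,e_j)=2E_{ij}$ for $i<j$.

Given $x\in\Omega$, name the vertices
$$x_1=xn_u,\qquad x_2=x\bar n_v,\qquad y=x_2n_{u'},\qquad y\ell=x_1\bar n_{v'} .$$
They form a quadrilateral that fails to close by $\ell$. For $\mu_x\times\nu_x$-almost every $(u,v)$, all of them lie in $\Omega$. For radii $r,\kappa$ with $r\kappa\le c_0$ and a function $F$ of $(x,u,v)$, put
$$\|F\|_{r,\kappa}^2=(r\kappa)^{-\delta}\int_\Omega\int_{B_\kappa}\int_{B_r}|F|^2\,d\mu_x(u)\,d\nu_x(v)\,dm(x).$$

**Lemma 2.** *If $r\kappa\le c_0$, then*

- (i) $\ \|h(x_1)-h(x)\|_{r,\kappa}+\|h(y)-h(x_2)\|_{r,\kappa}\lesssim r[h]$;
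- (ii) $\ \|h(x_2)-h(x)\|_{r,\kappa}+\|h(y\ell)-h(x_1)\|_{r,\kappa}\lesssim\omega^-_{2\kappa}(h)$;
- (iii) $\ \|h(y\ell)-\pi(\ell)^{-1}h(y)\|_{r,\kappa}\lesssim r\kappa\,\|Yh\|$;
- (iv) $\ \|h(y\ell)-h(y)\|_{r,\kappa}\lesssim r\kappa(1+\lambda)\|w\|$.

*Proof.* For the first term in (i), integrate out $v$ using Lemma 1. Next, let $H$ be any Borel function on $\Omega\times\mathbb R^d$. Change variables from $u$ to $u'$ by (10), and then apply (5) in the variable $v$. This gives
$$\|H(x_2,u')\|_{r,\kappa}^2\lesssim r^{-\delta}\int_\Omega\int_{B_{2r}}|H(x,u)|^2\,d\mu_x(u)\,dm(x).$$
The choice $H(x,u)=h(xn_u)-h(x)$ completes (i). Exchanging the stable and unstable directions proves (ii).

The choice $H(x,u)=F(xn_u)$, together with (5), gives $\|F(y)\|_{r,\kappa}\lesssim\|F\|$ for any Borel function $F$ on $\Omega$. By (11), $\ell\in a_\tau M$ with $|\tau|\le Cr\kappa$. So (iii) follows from (9) on taking
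$$F(x)=\int_{|t|\le Cr\kappa}|Yh(xa_t)|\,dt.$$
Finally, $\|\pi(\ell)^{-1}-1\|_{\rm op}\lesssim\lambda r\kappa$ by (7) and (11). So (iv) follows from (iii), (8) and the case $F=h$. ∎

The next lemma says that $h$ cannot be nearly constant along both foliations while $Yh$ is small.

**Lemma 3.** *There is $T\ge1$, depending only on $\Gamma$, such that with $s=2T/(1+\lambda)$,*
$$\|h\|\lesssim[h]+\omega_s^-(h)+\|Yh\| .$$

*Proof.* **Choice of $T$.** Let
$$O_T=\{n_u\bar n_va_\tau q:\ |u|,|v|,|\tau|<T,\ q\in M\}.$$
The sets $\{(x,y)\in\Omega^2:y\in xO_T\}$ are open and increase with $T$. They cover $\Omega^2$: since $\Gamma$ has no fixed point, we can always choose lifts with $y(0)\ne x(\infty)$. By compactness, we may fix $T\ge1$ such that $\Omega\subset xO_T$ for every $x\in\Omega$.

**Small $\lambda$.** Suppose $\lambda<1$. Then $k=0$, so $h$ is $M$-invariant. Since $h$ has mean zero, (3) gives
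$$\begin{aligned}2\|h\|^2&=\iint|h(y)-h(x)|^2\,dm(y)\,dm(x)\\&\le\int_\Omega\int_{B_T}\int_{B_T}\int_{-T}^T|h(xn_u\bar n_va_\tau)-h(x)|^2\,d\tau\,d\nu_{xn_u}(v)\,d\mu_x(u)\,dm(x).\end{aligned}$$
Split the difference along the path $x,\ xn_u,\ xn_u\bar n_v,\ xn_u\bar n_va_\tau$. By Lemma 1 and (5),
$$\|h\|\lesssim\omega_T^+(h)+\omega_T^-(h)+\|Xh\|.$$
Here $T\le s\le2T$ and $\|Xh\|\le\|Yh\|+\lambda\|h\|$. The term $\lambda\|h\|$ can be absorbed on the left when $\lambda\le\lambda_0$, for a small constant $\lambda_0\in(0,1)$. This proves the lemma in that range.

**The range $\lambda\ge\lambda_0$.** Take $r=1$ and $\kappa=c_1/(1+\lambda)$, with $c_1\le c_0$ to be chosen. Go around the quadrilateral. Since $\pi$ is unitary,
$$\begin{aligned}|\pi(\ell)h(x)-h(x)|\le{}&|h(x)-h(x_1)|+|h(x_1)-h(y\ell)|+|h(y\ell)-\pi(\ell)^{-1}h(y)|\\&+|h(y)-h(x_2)|+|h(x_2)-h(x)| .\end{aligned}$$
Lemma 2 therefore gives
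$$\|\pi(\ell)h(x)-h(x)\|_{1,\kappa}\lesssim[h]+\omega_{2\kappa}^-(h)+\|Yh\|. \tag{12}$$

We now bound the left side from below. Apply Lemma 1 first in $u$ and then in $v$, and use (7):
$$\|d\pi(\beta(u,v))h(x)\|_{1,\kappa}^2\ge c\kappa^2\sum_{i,j}\|d\pi(\beta(e_i,e_j))h\|^2\ge c\kappa^2\lambda^2\|h\|^2 .$$
On the other hand, (7) and (11) give
$$\|\pi(\ell)-1-d\pi(\beta(u,v))\|_{\rm op}\lesssim\lambda\kappa^2+\lambda^2\kappa^2=c_1\kappa\lambda .$$
The constants in these two estimates do not depend on $c_1$. So, for a small fixed $c_1$, the left side of (12) is at least $c\kappa\lambda\|h\|$.

Finally, $\kappa\lambda\ge c_1\lambda_0/(1+\lambda_0)$. Also $\omega^-_{2\kappa}(h)\lesssim\omega^-_s(h)$, because $s/(2\kappa)=T/c_1$ is a constant greater than $1$. ∎

## 5. The contraction

Keep $s=2T/(1+\lambda)$. Let $\chi(v)=s^{-\delta}(2-|v|/s)_+$. For bounded Borel $f:\Omega\to V_k$, define
$$\Delta f(x)=\int\chi(v)\big(f(x)-f(x\bar n_v)\big)\,d\nu_x(v).$$
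By (4),
$$\langle\Delta f,g\rangle=\frac12\iint\chi(v)\,\big\langle f(x)-f(x\bar n_v),\,g(x)-g(x\bar n_v)\big\rangle_{V_k}\,d\nu_x(v)\,dm(x).$$
So $\Delta$ is symmetric and $\Delta f$ has mean zero. By (6) and the definition of $\chi$,
$$\|\Delta f\|\lesssim\|f\|,\qquad\langle\Delta f,f\rangle\ge\tfrac12\,\omega_s^-(f)^2 . \tag{13}$$
Since $\chi$ is radial, $\Delta$ commutes with right translation by $M$. The next lemma therefore shows that $\Delta h\in\mathcal H_k$.

**Lemma 4.** $[\Delta h]\lesssim\|w\|_*$.

*Proof.* We must show that $\omega_r^+(\Delta h)\lesssim r\|w\|_*$ for every $r>0$. Put $\kappa=4s$. If $r\kappa>c_0$, then $r>c_0/(8T)$, and the bound follows from (6), (13) and (8).

Suppose $r\kappa\le c_0$ and $|u|<r$. In the integral defining $\Delta h(x_1)$, call the variable $v'\in B_{2s}$ and substitute $v=\bar n_u(v')$. Then $|v|\le2|v'|<\kappa$, so by (10),
$$\Delta h(x_1)=\int_{B_\kappa}\chi(v')D^{-\delta}\big(h(x_1)-h(y\ell)\big)\,d\nu_x(v).$$
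By definition,
$$\Delta h(x)=\int_{B_\kappa}\chi(v)\big(h(x)-h(x_2)\big)\,d\nu_x(v).$$
On $B_\kappa$ we have $D=1+O(rs)$ and $|v'|=D^{-1/2}|v|$. So both weights are $O(s^{-\delta})$, and they differ by $O(rs\cdot s^{-\delta})$.

Subtract the two integrals and apply Cauchy–Schwarz in $v$, using $\nu_x(B_\kappa)\lesssim s^\delta$. This gives
$$\begin{aligned}\omega_r^+(\Delta h)\lesssim{}&\|h(x_1)-h(x)\|_{r,\kappa}+\|h(y)-h(x_2)\|_{r,\kappa}\\&+\|h(y\ell)-h(y)\|_{r,\kappa}+rs\,\|h(x_2)-h(x)\|_{r,\kappa}.\end{aligned}$$
By Lemma 2 and (6), the right side is
$$\lesssim r[h]+rs(1+\lambda)\|w\|+rs\|h\|.$$
This is $\lesssim r\|w\|_*$ by (8), because $s(1+\lambda)=2T$. ∎

**Proposition 5.** *There are $\varepsilon,\theta\in(0,1)$, independent of $k$ and $b$, such that $P=(1-\varepsilon\Delta)R$ satisfies*
$$\|Pw\|_*\le\theta\|w\|_*\qquad\text{for all }w\in\mathcal H_k.$$

*Proof.* By (8), Lemma 3 and (13),
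$$c\|w\|^2\le[w]^2+\langle\Delta h,h\rangle+\|Yh\|^2 .$$
Hence, for $0<\varepsilon<1$,
$$\begin{aligned}\|Pw\|^2&=\|w\|^2-\|Yh\|^2-2\varepsilon\langle\Delta h,h\rangle+\varepsilon^2\|\Delta h\|^2\\&\le(1-c\varepsilon)\|w\|^2+\varepsilon[w]^2+C\varepsilon^2\|w\|^2 .\end{aligned}$$
By (8) and Lemma 4,
$$[Pw]^2\le2[h]^2+2\varepsilon^2[\Delta h]^2\le\tfrac12[w]^2+C\varepsilon^2\|w\|_*^2 .$$
Adding the two estimates gives $\|Pw\|_*^2\le(1-c\varepsilon/2)\|w\|_*^2$ once $\varepsilon$ is small enough. ∎

## 6. Proof of the theorem

Fix $\eta\in(0,\frac14]$ with $(1+2\eta)\theta<1$. Let $\Sigma$ be the strip $|\operatorname{Re}z-1|<1+2\eta$. For any function $f$, write $f_t(x)=f(xa_t)$.

**Lemma 6.** *Let $w\in\mathcal H_k$. Let $f:\Omega\to V_k$ be a Borel function with $|f|\le1$, such that $|f(x\bar n_v)-f(x)|\le|v|$ whenever $x,x\bar n_v\in\Omega$. Then*
$$F_z(w)=\int_0^\infty e^{-zt}\langle w,f_t\rangle\,dt\qquad(\operatorname{Re}z>0)$$
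*extends holomorphically to $\Sigma$, and $|F_z(w)|\lesssim\|w\|_*$ there.*

*Proof.* Fix $b\in\mathbb R$, form the corresponding operators $R,\Delta,P$, and put $\zeta=1+ib-z$. Since $w=(1+ib+X)h$ and $h=Pw+\varepsilon\Delta h$,
$$w=(z+X)h+\varepsilon\zeta\,\Delta h+\zeta\,Pw .$$
Invariance of $m$ gives $\frac d{dt}\langle h,f_t\rangle=-\langle Xh,f_t\rangle$, so $F_z((z+X)h)=\langle h,f\rangle$. As $\Delta$ is symmetric, for $\operatorname{Re}z>0$ we obtain
$$F_z(w)=E_z(w)+\zeta F_z(Pw),\qquad E_z(w):=\langle h,f\rangle+\varepsilon\zeta\int_0^\infty e^{-zt}\langle h,\Delta f_t\rangle\,dt . \tag{14}$$

By (1), $|f_t(x\bar n_v)-f_t(x)|\le e^{-t}|v|$, so $|\Delta f_t|\lesssim e^{-t}$. On the disc $|\zeta|<1+2\eta$ we have $\operatorname{Re}z>-\frac12$. So $E_z(w)$ is holomorphic on this disc, with $|E_z(w)|\lesssim\|w\|$. By Proposition 5, the series
$$\sum_{j\ge0}\zeta^jE_z(P^jw)$$
converges uniformly on the disc and is $O(\|w\|_*)$. Where $\operatorname{Re}z>0$, iterating (14) shows that its sum is $F_z(w)$, because
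$$|\zeta^jF_z(P^jw)|\le(|\zeta|\theta)^j\,\|w\|_*/\operatorname{Re}z\longrightarrow0.$$

As $b$ varies, these discs cover $\Sigma$. Any nonempty intersection of two of them is convex and meets the line $\operatorname{Re}z=1$. So the extensions agree on overlaps. ∎

We now prove the theorem. We may assume that $\phi$ and $\psi$ are real, that $m(\psi)=0$, and that $\|\phi\|_{C^3},\|\psi\|_{C^5}\le1$. Put
$$\rho(t)=\int\phi(xa_t)\psi(x)\,dm(x),\qquad\Phi=(1+X)^2\phi,\qquad\Psi=(1+\mathcal C)^2\psi ,$$
where $\mathcal C$ acts through the right action of $M$. Both $\Phi$ and $\Psi$ have $C^1$ norm $O(1)$. Also $m(\Psi)=0$, because $m$ is $M$-invariant.

Let $\Phi^k(x)$ and $\Psi^k(x)$ be the orthogonal projections to $V_k$ of the functions $q\mapsto\Phi(xq)$ and $q\mapsto\Psi(xq)$. By (1), they are bounded and Lipschitz along stable and unstable leaves, uniformly in $k$. Hence $\Psi^k\in\mathcal H_k$ with $\|\Psi^k\|_*\lesssim1$, and a fixed multiple of $\Phi^k$ satisfies the hypotheses on $f$ in Lemma 6.

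By $M$-invariance of $m$ and Parseval's identity,
$$\Big(1+\frac d{dt}\Big)^2\rho(t)=\int\Phi(xa_t)\psi(x)\,dm(x)=\sum_{k\ge0}(1+k)^{-2}\langle\Psi^k,\Phi^k_t\rangle .$$
By Lemma 6, the Laplace transform $F(z)$ of this function extends to a holomorphic function on $\Sigma$ with $|F|\lesssim1$.

Let $\rho_0(t)=\big(\rho(0)+(\rho(0)+\rho'(0))t\big)e^{-t}$. This function is annihilated by $(1+\frac d{dt})^2$, and it has the same value and derivative at $0$ as $\rho$. So $\rho-\rho_0$ has Laplace transform $F(z)/(1+z)^2$.

Apply Laplace inversion on the line $\operatorname{Re}z=1$, and move the line to $\operatorname{Re}z=-\eta$. Both steps are justified because the transform is holomorphic and $O(|1+z|^{-2})$ on $\Sigma$. We get
$$\rho(t)=\rho_0(t)+\frac1{2\pi i}\int_{\operatorname{Re}z=-\eta}\frac{e^{zt}F(z)}{(1+z)^2}\,dz=O(e^{-\eta t}).$$
This proves the theorem. ∎
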